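\documentclass{amsart}

\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\symdiff}{\mathbin{\triangle}}

\title[Periodic approximation and extensibility via finite actions]{Periodic approximation and extensibility of monoid actions via finite actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A monoid has the PA (resp.\ EPA) property when every invariant measure on each of its finite-alphabet full shifts is a limit of periodic (resp.\ ergodic periodic) measures. Brice\~no, Bustos-Gajardo and Donoso-Echenique related these properties to the existence of invertible extensions, established them for two families of monoids, and characterized the free group by the extensibility of Markov measures. We give short, self-contained proofs of all three theorems. The periodic orbits are built directly, from a random ordering of a finite quotient in the amenable case and from a matching of samples in the free case. No group of fractions, quasi-tiling, ergodic theorem or approximation theorem for groups is needed. For free monoids the argument yields EPA, and not only PA.
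\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A recurring problem in ergodic theory is to recover the invariant measures of a system from its finite orbits. For full shifts over a countable group, the answer depends on the group. Bowen \cite[Theorem~3.4]{Bow03} proved that finitely supported invariant measures are weak-* dense when the group is free of finite rank; this denseness is called the \emph{PA property}. By a theorem of Ren \cite{Ren}, for infinite residually finite amenable groups the measures carried by a single finite orbit are already dense; this is the \emph{EPA property}. See \cite{Kec12,DPS} for related notions and applications.

Brice\~no, Bustos-Gajardo and Donoso-Echenique \cite{BBD} carried the problem over to monoids. They call an embeddable monoid \emph{measure-theoretically extension-compatible (MEC)} when each of its probability measure-preserving (p.m.p.) actions is a factor of a p.m.p.\ action of a group containing it; all definitions are recalled in \S\ref{sec1}. The purpose of this note is to simplify the proofs of their three main theorems. The first one ties approximation to extensibility.

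\begin{restatable}{thm}{theoremA}\label{thm:A}
For an embeddable monoid $S$ with free $S$-group $(\Gamma,\gamma)$:
\begin{enumerate}
\item the PA property for $S$ implies that $S$ is MEC;
\item provided that $\Gamma$ has the PA (resp.\ EPA) property, $S$ has the PA (resp.\ EPA) property if and only if it is MEC.
\end{enumerate}
\end{restatable}

Our proof keeps three ideas from \cite[\S3]{BBD}: finite actions by permutations extend to $\Gamma$, extensibility survives limits, and a compact alphabet can be discretized. By applying them directly to the restriction map between full shifts, we dispense with topological natural extensions, the structure theory of periodic orbits, the auxiliary free product of monoids, and the lemmas on supports and functoriality.

The largest saving concerns the second theorem.

\begin{restatable}{thm}{theoremB}\label{thm:B}
The EPA property, and hence the PA property, holds for:
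\begin{enumerate}
\item every infinite left amenable monoid that is residually a finite group;
\item the free monoid $\F_d^+$, for every $d\geq 1$.
\end{enumerate}
\end{restatable}

In \cite{BBD}, part (1) is obtained by passing to the group of fractions, extending measures to it, and invoking Ren's theorem. That theorem, which covers all systems with specification, rests in turn on Ornstein--Weiss quasi-tilings, F\o lner fundamental domains and the ergodic theorem. Part (2) is obtained there for PA, from Markov approximations and Bowen's theorem; a remark suggests that EPA should follow from \cite{Kec12}. Here each part has a direct proof of under a page, which uses none of these results and does not use Theorem~\ref{thm:A}. Since groups are monoids, part (1) also reproves the full shift case of Ren's theorem.

The devices we use have precedents. Assigning each point to the first of a randomly ordered family of sets is familiar from min-wise hashing \cite{Bro} and random metric partitions \cite{CKR}, and randomly placed F\o lner sets appear in \cite{BLPS}. Filling tiles with independent samples is a classical way to approximate an invariant measure; see \cite{Par}, and \cite[\S9.4]{CT} for an approximation over amenable groups based on the Rokhlin lemma. Building a finite action of a free group one generator at a time is Bowen's idea \cite{Bow03,Bow09}. He solves a linear system over the rationals to get exact matchings, a step we skip by tolerating a few mismatches. Merging cycles is the usual Euler tour argument; compare the rearrangements in \cite{Bow15}.

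The third theorem singles out the free group among the groups generated by a copy of $\F_d^+$.

\begin{restatable}{thm}{theoremC}\label{thm:C}
Fix $d\geq1$, put $S=\F_d^+$, and let $(G,\eta)$ be a receiving $S$-group. Then these conditions are equivalent:
\begin{enumerate}
\item[(i)] $(G,\eta)$ is isomorphic to the free $S$-group $(\F_d,\iota)$;
\item[(ii)] for each finite alphabet $\A$, all measures in $M_S(\A^S)$ lift to $G$;
\item[(iii)] for each finite alphabet $\A$, all fully supported Markov measures in $M_S(\A^S)$ lift to $G$.
\end{enumerate}
\end{restatable}

As in \cite[\S4.3]{BBD}, the obstruction to lifting is a finite action perturbed by noise. We take a finite group acting on itself, and the estimate reduces to a union bound.

After fixing notation in \S\ref{sec1}, we explain in \S\ref{sec2} how a finite action produces a periodic measure. Theorem~\ref{thm:A} is proved in \S\ref{sec3}, and Theorems~\ref{thm:B} and~\ref{thm:C} in \S\ref{sec4}. The remaining results of \cite{BBD}, such as those on periodic points and on left reversible monoids, are neither used nor reproved.

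\section{Preliminaries}\label{sec1}

The definitions are those of \cite{BBD}. Monoids are countable, and measures are Borel probability measures. Besides elementary probability, we use three textbook facts:
\begin{itemize}
\item the measures on a compact metric space form a weak-* compact metrizable space;
\item every Polish space is Borel isomorphic to a Borel subset of $[0,1]$ \cite[\S15]{Kec95};
\item the free group $\F_d$ is residually finite \cite[Chapter~2]{CC}.
\end{itemize}

\subsection{Monoids and groups}

A \textbf{receiving $S$-group} for a monoid $S$ is a group $G$ with an injective homomorphism $\eta\colon S\to G$ whose image generates $G$. If one exists, $S$ is \textbf{embeddable}. Isomorphisms of such pairs are required to respect the maps from $S$.

The \textbf{free $S$-group} is a group $\Gamma$ with a homomorphism $\gamma\colon S\to\Gamma$ such that $\gamma(S)$ generates $\Gamma$ and every homomorphism from $S$ to a group factors through $\gamma$. If $S$ is embeddable, then $\gamma$ is injective, because an embedding factors through it. For the free monoid $\F_d^+$ on $B=\{a_1,\dots,a_d\}$, the free $S$-group is $\F_d$ with the inclusion $\iota$.

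We say that $S$ is \textbf{residually a finite group} if homomorphisms to finite groups separate its elements. Such a monoid is bicancellative, and it is \textbf{left amenable} if there are nonempty finite sets $F_n\subseteq S$ with $|sF_n\symdiff F_n|/|F_n|\to0$ for each $s\in S$.

\subsection{Actions and invertible extensions}

Let $S$ act by Borel maps on a Polish space $X$. We write $M_S(X)$ for the set of measures with $s_*\mu=\mu$ for all $s\in S$, and for such $\mu$ we call $S\acts(X,\mu)$ a \textbf{p.m.p.\ action}. An invariant measure is \textbf{periodic} if it has finite support, and \textbf{ergodic} if $\mu(U)\in\{0,1\}$ whenever $\mu(s^{-1}U\symdiff U)=0$ for all $s\in S$. Pushing forward by an equivariant Borel map preserves invariance, periodicity and ergodicity.

An embeddable monoid $S$ is \textbf{MEC} if for every p.m.p.\ action $S\acts(X,\mu)$ there are a receiving $S$-group $(G,\eta)$, a p.m.p.\ action $G\acts(Y,\nu)$, a $G$-invariant conull Borel set $Y_0\subseteq Y$, and a Borel map $\tau\colon Y_0\to X$ such that
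\begin{equation}\label{eq:ext}
\tau_*\nu=\mu\qquad\text{and}\qquad \tau(\eta(s)\cdot y)=s\cdot\tau(y)\quad\text{for all }s\in S,\ y\in Y_0.
\end{equation}

\subsection{Shifts and names}

For a compact metric space $K$, the \textbf{shift action} on $K^S$ is $(s\cdot x)(t)=x(ts)$. The monoid $S$ has the \textbf{PA property} (resp.\ \textbf{EPA property}) if periodic (resp.\ ergodic periodic) measures are weak-* dense in $M_S(\A^S)$ for each finite alphabet $\A$.

On any full shift, let $e$ denote evaluation at the identity. Given an action $S\acts X$ and a Borel map $f\colon X\to K$, the \textbf{name map} is
\[
f^S\colon X\to K^S,\qquad f^S(x)(t)=f(t\cdot x).
\]
It is equivariant. Conversely, every equivariant map $\tau\colon X\to K^S$ satisfies $\tau=(e\circ\tau)^S$, since $\tau(x)(t)=e(t\cdot\tau(x))=e(\tau(t\cdot x))$.

Given a receiving $S$-group $(G,\eta)$, we regard each $G$-action as an $S$-action through $\eta$. The restriction map $\eta^*\colon K^G\to K^S$, $y\mapsto y\circ\eta$, is then continuous and $S$-equivariant, and $\eta^*\circ f^G=f^S$ for every map $f$ from a $G$-space to $K$. A measure $\mu\in M_S(K^S)$ \textbf{lifts to $G$} if $\mu=(\eta^*)_*\bar\mu$ for some $\bar\mu\in M_G(K^G)$. For $K=\A$, these measures form the set denoted by $\operatorname{Ext}_{\mathbf G}(\A^S,S)$ in \cite{BBD}.

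\section{Periodic measures from finite actions}\label{sec2}

Fix a finite alphabet $\A$. For a finite set $W\subseteq S$ and a pattern $w\in\A^W$, let $[w]=\{x\in\A^S:x|_W=w\}$. Put
\[
d_W(\mu,\nu)=\frac12\sum_{w\in\A^W}\bigl|\mu([w])-\nu([w])\bigr|.
\]
These pseudometrics increase with $W$ and generate the weak-* topology. The \textbf{empirical measure} of a finite family $z=(z_v)_{v\in V}$ of points of $\A^S$ is $m_z=|V|^{-1}\sum_{v\in V}\delta_{z_v}$.

\begin{lemma}\label{lem:finite}
Let $S$ act transitively by permutations on a nonempty finite set $V$, let $W\subseteq S$ be finite, and let $z=(z_v)_{v\in V}$ be a family in $\A^S$. Suppose that all but at most $\varepsilon|V|$ points $v\in V$ satisfy
\begin{equation}\label{eq:consistent}
z_{s\cdot v}(1_S)=z_v(s)\quad\text{for all }s\in W.
\end{equation}
Then $d_W(\nu,m_z)\leq\varepsilon$ for some ergodic periodic measure $\nu\in M_S(\A^S)$.
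\end{lemma}

\begin{proof}
Put $f(v)=z_v(1_S)$. The uniform measure on $V$ is invariant and ergodic, so its image $\nu$ under $f^S$ is ergodic and periodic. Condition \eqref{eq:consistent} says that $f^S(v)$ and $z_v$ agree on $W$, which gives the bound.
\end{proof}

\section{Invertible extensions and periodic approximation}\label{sec3}

In this section, $S$ is an embeddable monoid with free $S$-group $(\Gamma,\gamma)$.

\begin{lemma}\label{lem:lift}
If $S$ has the PA property and $K$ is a compact metric space, then every $\mu\in M_S(K^S)$ lifts to $\Gamma$.
\end{lemma}

\begin{proof}
Suppose first that $\mu$ has finite support $V$. For $s\in S$, the support of $s_*\mu=\mu$ is $sV$, so $s$ permutes $V$. The homomorphism $S\to\operatorname{Sym}(V)$ factors through $\gamma$, so $\Gamma$ acts on $V$. This action preserves $\mu$ because its generators do. Since $\gamma^*\circ e^\Gamma=e^S$ is the inclusion of $V$ in $K^S$, the measure $(e^\Gamma)_*\mu$ is a lift of $\mu$.

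The measures that lift form a closed set, being a continuous image of the compact set $M_\Gamma(K^\Gamma)$. By the PA property, this set contains $M_S(\A^S)$ for every finite $\A\subseteq K$. Now let $\mu$ be arbitrary, and choose Borel maps $r_n\colon K\to K$ with finite image that move each point by at most $1/n$. Applying $r_n$ in every coordinate sends $\mu$ to a measure $\mu_n\in M_S(r_n(K)^S)$, and $\mu_n\to\mu$ by dominated convergence. Hence $\mu$ lifts.
\end{proof}

\theoremA*

\begin{proof}
(1) Let $S\acts(X,\mu)$ be a p.m.p.\ action. Identify $X$ with a Borel subset of $[0,1]$, and let $j$ be the inclusion. By Lemma~\ref{lem:lift}, $(j^S)_*\mu$ has a lift $\nu\in M_\Gamma([0,1]^\Gamma)$. This means that $(y(\gamma(s)))_{s\in S}$ under $\nu$ has the same law as $(s\cdot x)_{s\in S}$ under $\mu$. In particular, $y(1_\Gamma)$ has law $\mu$, and the Borel set
\[
Y_1=\{y\in[0,1]^\Gamma: y(1_\Gamma)\in X\text{ and }y(\gamma(s))=s\cdot y(1_\Gamma)\text{ for all }s\in S\}
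\]
is conull. As $\Gamma$ is countable, the invariant set $Y_0=\bigcap_{g\in\Gamma}g^{-1}Y_1$ is conull too. On $Y_0$, the map $\tau(y)=y(1_\Gamma)$ satisfies $\tau(\gamma(s)\cdot y)=y(\gamma(s))=s\cdot\tau(y)$. Thus \eqref{eq:ext} holds.

(2) One implication follows from (1), since EPA implies PA. For the other, suppose that $S$ is MEC, let $\mu\in M_S(\A^S)$, and take $G\acts(Y,\nu)$ and $\tau\colon Y_0\to\A^S$ as in \eqref{eq:ext}. Composing the action with the homomorphism $\Gamma\to G$, we may assume that $(G,\eta)=(\Gamma,\gamma)$. For $f=e\circ\tau$ we have $\gamma^*\circ f^\Gamma=f^S=\tau$, so $\bar\mu=(f^\Gamma)_*\nu$ is a lift of $\mu$.

By hypothesis, $\bar\mu$ is a limit of periodic (resp.\ ergodic periodic) measures $\bar\mu_n\in M_\Gamma(\A^\Gamma)$. The measures $(\gamma^*)_*\bar\mu_n$ are periodic and converge to $\mu$. Finally, a $\Gamma$-ergodic measure is $S$-ergodic, because the elements of $\Gamma$ that fix a given set modulo null sets form a subgroup. So $(\gamma^*)_*\bar\mu_n$ is ergodic whenever $\bar\mu_n$ is.
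\end{proof}

\section{Amenable and free monoids}\label{sec4}

\theoremB*

For both parts, fix a finite alphabet $\A$, a measure $\mu\in M_S(\A^S)$, and a finite set $W\subseteq S$ containing $1_S$. We must find ergodic periodic measures $\nu$ with $d_W(\nu,\mu)$ arbitrarily small.

\subsection{The left amenable case}

We lay all translates of one F\o lner set on a finite quotient of $S$, in random order. Each translate keeps the points not yet covered and is filled with its own sample of $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
Given $\varepsilon>0$, choose a nonempty finite set $F\subseteq S$ with
\[
\sum_{s\in W}|sF\symdiff F|\leq\varepsilon|F|.
\]
Taking products of separating homomorphisms, we can map $S$ to a finite group injectively on any prescribed finite set. The image is a group, as is every submonoid of a finite group. Since $S$ is infinite, there is therefore a homomorphism $\theta$ from $S$ onto a finite group $Q$ that is injective on $WF$, with $Q$ so large that
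\[
|\A|^{|W|}\sqrt{|F|/|Q|}\leq\varepsilon.
\]
Then $S$ acts transitively by permutations on $Q$, through $s\cdot q=\theta(s)q$.

\emph{The tiles.} For $q\in Q$, let $C_q=\theta(F)^{-1}q$ be the set of those $c\in Q$ with $q\in F\cdot c$. Given a linear order on $Q$, let $c_q=\min C_q$, and let $t_q$ be the unique element of $F$ with $q=t_q\cdot c_q$.

Choose the order uniformly at random, and let $s\in W$. We have $c_{s\cdot q}=c_q$ unless the least element of $C_q\cup C_{s\cdot q}$ lies in $C_q\symdiff C_{s\cdot q}$. The bijection $c\mapsto\theta(s)qc^{-1}$ of $Q$ takes $C_q$ to $\theta(sF)$ and $C_{s\cdot q}$ to $\theta(F)$. Hence
\[
\mathbb P(c_{s\cdot q}\neq c_q)\leq\frac{|C_q\symdiff C_{s\cdot q}|}{|C_q\cup C_{s\cdot q}|}\leq\frac{|sF\symdiff F|}{|F|}.
\]
Summing over $s$ and $q$, we can fix an order for which all but at most $\varepsilon|Q|$ points $q$ are \emph{good}, meaning that $c_{s\cdot q}=c_q$ for every $s\in W$. If $q$ is good and $s\in W$, then $t_{s\cdot q}\cdot c_q=s\cdot q=(st_q)\cdot c_q$, and injectivity on $WF$ gives $t_{s\cdot q}=st_q$.

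\emph{The filling.} Let $(x_c)_{c\in Q}$ be independent random points of $\A^S$ with law $\mu$, and put
\[
z_q=t_q\cdot x_{c_q}.
\]
If $q$ is good, then $z_{s\cdot q}=s\cdot z_q$ for all $s\in W$, so \eqref{eq:consistent} holds at $q$ for every outcome.

Each $z_q$ has law $\mu$, by invariance. Moreover, $z_q$ is independent of $z_{q'}$ unless $c_{q'}=c_q$, which for a given $q$ happens for at most $|F|$ points $q'$. Thus, for each $w\in\A^W$, the random variable $m_z([w])$ has mean $\mu([w])$ and variance at most $|F|/|Q|$. It follows that
\[
\mathbb E\,d_W(m_z,\mu)\leq|\A|^{|W|}\sqrt{|F|/|Q|}\leq\varepsilon.
\]
Fix an outcome with $d_W(m_z,\mu)\leq\varepsilon$. Lemma~\ref{lem:finite} gives an ergodic periodic measure $\nu$ with $d_W(\nu,\mu)\leq2\varepsilon$.
\end{proof}

\subsection{The free case}

Since there are no relations to respect, we may choose the samples first and the action afterwards.

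\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
We may assume that $W$ consists of all words of length at most some $r$. Since $\mu(a^{-1}[w])=\mu([w])$, the law of large numbers provides points $z_1,z_2,\ldots\in\A^S$ such that, for all $w\in\A^W$ and $a\in B$, the pattern $w$ occurs $n\mu([w])+o(n)$ times in each of the lists
\[
(z_v|_W)_{v\leq n}\qquad\text{and}\qquad((a\cdot z_v)|_W)_{v\leq n}.
\]
Put $V=\{1,\dots,n\}$ and $z=(z_v)_{v\in V}$, so that $d_W(m_z,\mu)=o(1)$ as $n\to\infty$. Match equal entries of the two lists as far as possible, and match the rest arbitrarily. This gives, for each $a\in B$, a permutation $\pi_a$ of $V$ such that all but $o(n)$ points $v$ satisfy
\begin{equation}\label{eq:match}
z_{\pi_a(v)}(t)=z_v(ta)\quad\text{for all }t\in W.
\end{equation}

We can arrange that $\pi_a$ is a single cycle. Indeed, if $u$ and $u'$ lie in different cycles, replacing $\pi_a$ by $(u\ u')\circ\pi_a$ merges these cycles and changes $\pi_a$ at two points. When $z_u|_W=z_{u'}|_W$, this has no effect on \eqref{eq:match}. Once no merge of this kind is available, at most $|\A|^{|W|}$ cycles remain, and merging them creates only $O(1)$ further exceptions to \eqref{eq:match}.

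Let each $a\in B$ act on $V$ by $\pi_a$. This defines a transitive action of $S$ by permutations. Given $s=b_k\cdots b_1\in W$ with $b_i\in B$, put $v_0=v$ and $v_i=b_i\cdot v_{i-1}$. Each map $v\mapsto v_i$ is a bijection. So, for all but $o(n)$ points $v$, condition \eqref{eq:match} holds for the generator $b_i$ at the point $v_{i-1}$ for every $i\leq k$, and then
\[
z_{s\cdot v}(1_S)=z_{v_k}(1_S)=z_{v_{k-1}}(b_k)=z_{v_{k-2}}(b_kb_{k-1})=\dots=z_v(s).
\]
As $W$ is finite, \eqref{eq:consistent} fails at only $o(n)$ points. Lemma~\ref{lem:finite} gives ergodic periodic measures $\nu_n$ with $d_W(\nu_n,\mu)\to0$.
\end{proof}

\subsection{Receiving groups of free monoids}

Let $S=\F_d^+$. A positive probability vector $\mathbf p$ on $\A$ and stochastic matrices $(\mathbf P^a)_{a\in B}$ determine a \textbf{Markov measure} on $\A^S$: draw $x(1_S)$ from $\mathbf p$, and recursively draw $x(at)$ from row $x(t)$ of $\mathbf P^a$, with fresh randomness at each step. This measure is fully supported if all matrix entries are positive. It is invariant if $\mathbf p\mathbf P^a=\mathbf p$ for all $a\in B$, because $a\cdot x$ follows the same rule with initial law $\mathbf p\mathbf P^a$.

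\theoremC*

\begin{proof}
Theorem~\ref{thm:B}(2) and Lemma~\ref{lem:lift} show that (i) implies (ii), and (iii) is a special case of (ii).

Suppose that (i) fails. Then the surjection $\theta\colon\F_d\to G$ with $\theta\circ\iota=\eta$ kills some nontrivial element $h=b_n\cdots b_1$, where $b_i\in B\cup B^{-1}$. Choose a homomorphism $\varphi$ from $\F_d$ to a finite group $Q$ with $\varphi(h)\neq1_Q$. Let $\A=Q$ and $\delta=1/(2n)$, let $\mathbf p$ be uniform, and put
\[
\mathbf P^a_{u,v}=(1-\delta)\,\mathbf 1_{\{v=\varphi(a)u\}}+\frac{\delta}{|Q|}.
\]
These matrices are positive and doubly stochastic, so their Markov measure $\mu$ is invariant and fully supported.

Assume that $\mu$ has a lift $\bar\mu\in M_G(\A^G)$. Then
\[
\bar\mu\bigl(\{y:y(\theta(b)g)\neq\varphi(b)y(g)\}\bigr)\leq\delta\quad\text{for all }b\in B\cup B^{-1},\ g\in G.
\]
For $b\in B$, this holds at $g=1_G$ by the definition of $\mu$, and at every $g$ by invariance. The remaining cases follow because the pairs $(b,g)$ and $(b^{-1},\theta(b)g)$ define the same event. A union bound over the $n$ letters of $h$ now shows that $y(\theta(h))=\varphi(h)y(1_G)$ with probability at least $1/2$. This is impossible, since $\theta(h)=1_G$ and $\varphi(h)\neq1_Q$. Hence (iii) fails.
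\end{proof}

\end{document}
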